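\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,shuffle,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pmatr}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\dz}{\mathcal{D}}
\newcommand{\de}{\mathcal{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\act}{\,|\,}
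\DeclareRobustCommand{\bi}{\genfrac{(}{)}{0pt}{}}

\title[Realizations from the Fay identity]{A short proof of the realization theorem for the formal double Eisenstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, K\"uhn and Matthes constructed realizations of the formal double Eisenstein space $\de_k$ from bi-period series with a prescribed polar part, and in particular from solutions to the Fay identity. We give a short proof of their theorem, including its explicit formula in depth two. In even weight, the defining relations of $\de_k$ form a linear system for an action of the symmetric group $S_3$. This system has a single obstruction, and an identity with four terms shows that the obstruction is the three-term period relation. The converse of the theorem follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

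The product of two Riemann zeta values can be expanded in two ways in terms of the \emph{double zeta values}
\[
\zeta(k_1,k_2)=\sum_{m>n>0}m^{-k_1}n^{-k_2}\qquad(k_1\geq2,\ k_2\geq1)\,,
\]
either by splitting the range of summation or by partial fractions. Gangl, Kaneko and Zagier, \cite{GKZ}, imposed the resulting \emph{double shuffle relations} on formal symbols and obtained the \emph{formal double zeta space} $\dz_k$. Linear maps out of $\dz_k$ are called \emph{realizations}, and \cite[Proposition 5]{GKZ} produces such maps from period polynomials.

To accommodate Eisenstein series together with their derivatives, Bachmann, K\"uhn and Matthes, \cite{BKM}, enlarged $\dz_k$ to the \emph{formal double Eisenstein space} $\de_k$. Their main theorem, \cite[Theorem 3.3]{BKM}, attaches an explicit realization of $\de_k$ to every series in four variables which satisfies the period relations and has a polar part of a certain shape. Solutions to the \emph{Fay identity} supply such series. The Kronecker function gives in this way the \emph{Kronecker realization}, whose values are quasimodular forms.

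The proof in \cite{BKM} first solves the homogeneous equations by a series with poles, following \cite{GKZ}. It then introduces a correction term $\beta$, a combination of six translates of difference quotients with coefficients $\frac54,-\frac34,\frac14$. That $\beta$ has the required effect is the content of two identities, \cite[Lemma 3.2]{BKM}, which are left to direct computation. Written out, each of them consists of $38$ fractions. For the constant term of the Kronecker function, the final formula is also checked by direct calculation in \cite[\S3]{B1}. A recent account of the Kronecker realization is contained in \cite{B2}.

In this note we prove the theorem without a correction term. After a change of variables, the equations to be solved are
\[
B\act(1+\epsilon)=p\,,\qquad B\act(1+\eta)=p'\,,
\]
where $\epsilon$ and $\eta$ act as two transpositions in $S_3$. One may picture the six translates of $B$ as the vertices of a hexagon, with the sum along each edge prescribed. Such a problem is solvable exactly when the alternating sum of the six prescribed values is zero, and there is then a universal formula for a solution (Lemma \ref{lem:S3}). In our situation the alternating sum is the three-term period relation, because the four fractions in the polar part are, up to rotation of the hexagon, the four fractions in the relations of $\de_k$ (Lemma \ref{lem:four}). The universal formula turns out to be the formula of \cite{BKM}, which accounts for its coefficients. The two equations are exchanged by a symmetry, so only one needs to be checked. We also obtain the converse of the theorem. For solutions to the Fay identity, a converse is stated without proof in \cite[Remark 3.6]{BKM}.

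The theorem, its formula and the group action used to state it are those of \cite{BKM}. The finite group generated by $\epsilon$ and $\eta$ is a standard tool for the double shuffle relations in depth two, see \cite{GKZ,IKZ}, and its element of order six is used in \cite[Lemma 4.2]{BKM} to derive relations in $\de_k$. Lemma \ref{lem:S3} is elementary representation theory. Our contribution is to apply it to the inhomogeneous equations themselves and to identify the obstruction by Lemma \ref{lem:four}. The proof of the theorem uses no result from the literature.

\section{Formal double Eisenstein space}

We recall the space $\de_k$ in terms of generating series. Take symbols $G\bi{k}{d}$, $G\bi{k_1,k_2}{d_1,d_2}$ and $P\bi{k_1,k_2}{d_1,d_2}$ with upper indices $\geq1$ and lower indices $\geq0$. The \emph{weight} of a symbol is the sum of all its indices. Put
\begin{align*}
\fG_1\bi{X}{Y}&=\sum G\bi{k}{d}X^{k-1}\frac{Y^d}{d!}\,,\\
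\fG_2\bi{X_1,X_2}{Y_1,Y_2}&=\sum G\bi{k_1,k_2}{d_1,d_2}X_1^{k_1-1}X_2^{k_2-1}\frac{Y_1^{d_1}}{d_1!}\frac{Y_2^{d_2}}{d_2!}\,,
\end{align*}
and let $\fP_\fG$ be the series formed like $\fG_2$ from the symbols $P$.

The group $\GL_2(\Z)$, and hence its group ring, acts from the right on power series in $X_1,X_2,Y_1,Y_2$. A matrix $\gamma$ acts by substituting $\gamma X$ for the column vector $X$ and ${}^t\gamma^{-1}Y$ for the column vector $Y$. We need the matrices
\[
\epsilon=\pmatr{0&1\\1&0},\quad T=\pmatr{1&1\\0&1},\quad S=\pmatr{0&-1\\1&0},\quad U=\pmatr{1&-1\\1&0}.
\]
The matrix $\epsilon$ exchanges the indices $1$ and $2$, and
\begin{equation}\label{eq:subst}
\begin{aligned}
R\act S&=R\bi{-X_2,\ X_1}{-Y_2,\ Y_1}\,,& R\act T^{-1}&=R\bi{X_1-X_2,\ X_2}{Y_1,\ Y_1+Y_2}\,,\\
R\act U&=R\bi{X_1-X_2,\ X_1}{-Y_2,\ Y_1+Y_2}\,,\quad& R\act U^2&=R\bi{-X_2,\ X_1-X_2}{-Y_1-Y_2,\ Y_1}\,.
\end{aligned}
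\end{equation}
A power series $f\bi XY$ gives rise to two $\epsilon$-invariant power series
\[
\fR^\ast_f=\frac{f\bi{X_1}{Y_1+Y_2}-f\bi{X_2}{Y_1+Y_2}}{X_1-X_2}\,,\qquad
\fR^\shuffle_f=\frac{f\bi{X_1+X_2}{Y_1}-f\bi{X_1+X_2}{Y_2}}{Y_1-Y_2}\,.
\]

\begin{definition}[\cite{BKM}]
For $k\geq1$, the \emph{formal double Eisenstein space} $\de_k$ is the $\Q$-span of the symbols of weight $k$, modulo the relations given by the coefficients of total degree $k-2$ in
\[
\fP_\fG=\fG_2\act(1+\epsilon)+\fR^\ast_{\fG_1}=\fG_2\act T(1+\epsilon)+\fR^\shuffle_{\fG_1}\,.
\]
A \emph{realization} of $\de_k$ in a commutative $\Q$-algebra $A$ is a $\Q$-linear map $\de_k\to A$.
\end{definition}

Thus a family of realizations in $A$, one for each $k\geq1$, is the same as a triple of power series $\fB_1,\fB_2,\fP$ over $A$ with
\begin{equation}\label{eq:system}
\fP=\fB_2\act(1+\epsilon)+\fR^\ast_{\fB_1}=\fB_2\act T(1+\epsilon)+\fR^\shuffle_{\fB_1}\,.
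\end{equation}

\section{Constructing realizations}

Series with poles will be regarded as elements of the localization of $A[[X_1,X_2,Y_1,Y_2]]$ at all nonzero linear forms with rational coefficients. These forms are not zero divisors, since each becomes a variable after a linear change of coordinates. The action of $\GL_2(\Z)$ extends to the localization. A series is called \emph{even} (resp.\ \emph{odd}) if it is fixed (resp.\ changes sign) when all variables are negated.

We introduce the involution $\eta:=T\epsilon T^{-1}=\left(\begin{smallmatrix}1&0\\1&-1\end{smallmatrix}\right)$ and set $N:=1+U+U^2$. Multiplying matrices gives
\begin{equation}\label{eq:matrices}
U=\epsilon\eta\,,\qquad U^2=ST^{-1}\,,\qquad U^3=S^2=\pmatr{-1&0\\0&-1}.
\end{equation}
As operators on even series, we therefore have
\begin{equation}\label{eq:even}
(\epsilon\eta)^3=1\,,\qquad U^2=\eta\epsilon=\epsilon U\epsilon\,,\qquad N=1+\epsilon\eta+\eta\epsilon\,,\qquad UN=N\,.
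\end{equation}
The first lemma uses nothing about the series except this action of $S_3$.

\begin{lemma}\label{lem:S3}
Let two involutions $\epsilon,\eta$ with $(\epsilon\eta)^3=1$ act from the right on a $\Q$-vector space $M$, and let $N=1+\epsilon\eta+\eta\epsilon$. Suppose that $p,p'\in M$ satisfy $p\act\epsilon=p$ and $p'\act\eta=p'$. Then the system
\begin{equation}\label{eq:S3system}
B\act(1+\epsilon)=p\,,\qquad B\act(1+\eta)=p'
\end{equation}
has a solution in $M$ if and only if $p\act N=p'\act N$. In that case one solution is
\begin{equation}\label{eq:S3solution}
B=\frac13\,p\act(1-\eta)+\frac13\,p'\act(1-\epsilon)+\frac1{12}\,(p+p')\act N\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\epsilon\eta\epsilon=\eta\epsilon\eta$, each of $\epsilon N$, $N\epsilon$ and $\eta N$ equals $\epsilon+\eta+\epsilon\eta\epsilon$. Applying $N$ to \eqref{eq:S3system} shows that the condition is necessary.

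Now let $m:=p\act N=p'\act N$. From $p\act\epsilon=p$ we get $m\act\epsilon=m$ and
\[
p\act(1-\eta)(1+\epsilon)=p\act(2-\epsilon\eta-\eta\epsilon)=3p-m\,.
\]
As $(1-\epsilon)(1+\epsilon)=0$, the element \eqref{eq:S3solution} satisfies $B\act(1+\epsilon)=(p-\frac m3)+0+\frac m3=p$. Exchanging $(p,\epsilon)$ with $(p',\eta)$ changes neither $N$ nor $B$, and gives the second equation.
\end{proof}

For the rest of the section, $\fB_1\in A[[X,Y]]$ is an odd power series. We write $b_i=\fB_1\bi{X_i}{Y_i}$ and define the even series
\begin{equation}\label{eq:Qrs}
\fQ:=\frac{b_1}{X_2}+\frac{b_1}{Y_2}+\frac{b_2}{X_1}+\frac{b_2}{Y_1}\,,\qquad r:=\fR^\ast_{\fB_1}\,,\qquad s:=\fR^\shuffle_{\fB_1}\act T^{-1}\,.
\end{equation}
Here $r$ is fixed by $\epsilon$, and $s$ is fixed by $\eta$.

\begin{lemma}\label{lem:four}
We have $(r-s)\act N=\fQ\act N$.
\end{lemma}

\begin{proof}
By \eqref{eq:subst}, and because $\fB_1$ is odd,
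\begin{align*}
r&=\frac{\fB_1\bi{X_1}{Y_1+Y_2}}{X_1-X_2}+\frac{\fB_1\bi{-X_2}{-Y_1-Y_2}}{X_1-X_2}=\frac{b_2}{X_1}\,\Big|\,U+\frac{b_1}{X_2}\,\Big|\,U^2\,,\\
-s&=\frac{\fB_1\bi{X_1}{Y_1}}{Y_2}+\frac{\fB_1\bi{X_1}{Y_1+Y_2}}{-Y_2}=\frac{b_1}{Y_2}+\frac{b_2}{Y_1}\,\Big|\,U\,.
\end{align*}
The four fractions on the right are the summands of $\fQ$. Each is even, so the claim follows from $UN=N$.
\end{proof}

As in \cite{BKM}, let $\mathcal W^+(A)$ be the space of series $R$ which satisfy the period relations
\[
R\act\epsilon=R\,,\qquad R\act S=-R\,,\qquad R\act(1+U+U^2)=0\,.
\]
Part (i) of the following theorem is \cite[Theorem 3.3]{BKM}.

\begin{theorem}\label{thm:main}
Let $\fB_1\in A[[X,Y]]$ be odd, let $\fP\in A[[X_1,X_2,Y_1,Y_2]]$, and put
\[
\widetilde\fP:=\fP-\frac12\left(\Big(\frac1{X_2}+\frac1{Y_2}\Big)\fB_1\bi{X_1}{Y_1}+\Big(\frac1{X_1}+\frac1{Y_1}\Big)\fB_1\bi{X_2}{Y_2}\right).
\]
\begin{enumerate}[\upshape(i)]
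\item If $\widetilde\fP\in\mathcal W^+(A)$, then the power series
\begin{equation}\label{eq:B2}
\begin{aligned}
\fB_2:=\frac13\,\fP\act(1+T^{-1})&-\frac1{12}\,\fR^\ast_{\fB_1}\act(5-3U+U\epsilon)\\
&-\frac1{12}\,\fR^\shuffle_{\fB_1}\act T^{-1}(5-3\epsilon+U)
\end{aligned}
\end{equation}
satisfies \eqref{eq:system}. Hence $(\fB_1,\fB_2,\fP)$ defines a realization of $\de_k$ in $A$ for every $k\geq1$.
\item Conversely, if $\widetilde\fP\act\epsilon=\widetilde\fP$ and $\widetilde\fP\act S=-\widetilde\fP$, and if \eqref{eq:system} holds for some power series $\fB_2$, then $\widetilde\fP\in\mathcal W^+(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\widetilde\fP=\fP-\frac12\fQ$, where $\fQ\act\epsilon=\fQ$ and $\fQ\act S=-\fQ$. In both parts it follows that $\fP\act\epsilon=\fP$ and $\fP\act S=-\fP$. By \eqref{eq:matrices}, the series $\fP$ is then even, and $\fP\act T^{-1}=-\fP\act U^2$. Applying $T^{-1}$ to the second of the two expressions for $\fP$ turns \eqref{eq:system} into the system \eqref{eq:S3system} for $B=\fB_2$, with
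\[
p=\fP-r\,,\qquad p'=(\fP-\fR^\shuffle_{\fB_1})\act T^{-1}=-\fP\act U^2-s\,.
\]
These are even power series, fixed by $\epsilon$ and by $\eta=T\epsilon T^{-1}$ respectively. Lemma \ref{lem:four} gives
\begin{equation}\label{eq:obstruction}
(p-p')\act N=2\,\fP\act N-(r-s)\act N=2\,\widetilde\fP\act N\,.
\end{equation}
We apply Lemma \ref{lem:S3} to the space $M$ of even power series. The even part of a solution is again a solution, so (ii) follows. Under the hypothesis of (i), the lemma shows that \eqref{eq:S3solution} is a solution.

It remains to see that \eqref{eq:S3solution} is the series \eqref{eq:B2}. By \eqref{eq:even}, the matrices $\eta$ and $U$ act in the same way on $\epsilon$-invariant even series, and so do $\epsilon$ and $U^2$ on $\eta$-invariant ones. Therefore
\begin{align*}
p\act(1-\eta)&=\fP\act(1-U)-r\act(1-U)\,,\\
p'\act(1-\epsilon)&=\fP\act(U-U^2)-s\act(1-\epsilon)\,,\\
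(p+p')\act N&=-(r+s)\act N=-r\act(1+U+U\epsilon)-s\act(1+U+\epsilon)\,,
\end{align*}
where the last line also uses $r\act U^2=r\act\epsilon U\epsilon=r\act U\epsilon$. Adding these three lines with the factors $\frac13,\frac13,\frac1{12}$ gives
\[
\frac13\,\fP\act(1-U^2)-\frac1{12}\,r\act(5-3U+U\epsilon)-\frac1{12}\,s\act(5-3\epsilon+U)\,,
\]
which is \eqref{eq:B2}.
\end{proof}

\begin{remark}
Formula \eqref{eq:S3solution} can be read off from the three irreducible representations of $S_3$. On the trivial representation, the system \eqref{eq:S3system} says $2B=p=p'$, which gives both the obstruction and the term with $N$. On the two-dimensional representation, $N$ vanishes and the other two terms are the unique solution. On the sign representation, the system is empty and we take $B=0$.
\end{remark}

We turn to the Fay identity. For a series $\fF\bi XY$, write $\fF_i=\fF\bi{X_i}{Y_i}$. The \emph{Fay identity} is the equation $(\fF_1\fF_2)\act N=0$, that is,
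\begin{equation}\label{eq:fay}
\fF\bi{X_1}{Y_1}\fF\bi{X_2}{Y_2}+\fF\bi{X_1-X_2}{-Y_2}\fF\bi{X_1}{Y_1+Y_2}+\fF\bi{-X_2}{-Y_1-Y_2}\fF\bi{X_1-X_2}{Y_1}=0\,.
\end{equation}
The next statement contains \cite[Corollary 3.4]{BKM} and its converse.

\begin{corollary}\label{cor:fay}
Let $\fB_1\in A[[X,Y]]$ be odd and let $\fP=\fB_1\bi{X_1}{Y_1}\fB_1\bi{X_2}{Y_2}$. Then \eqref{eq:system} has a solution $\fB_2$ if and only if
\[
\fF\bi XY=-\frac12\Big(\frac1X+\frac1Y\Big)+\fB_1\bi XY
\]
satisfies the Fay identity. In that case \eqref{eq:B2} is a solution.
\end{corollary}

\begin{proof}
The series $\fP=b_1b_2$ and $\fQ$, and hence $\widetilde\fP$, are fixed by $\epsilon$ and change sign under $S$. Moreover,
\[
\fF_1\fF_2=\widetilde\fP+\frac14\left(\frac1{X_1X_2}+\frac1{Y_1Y_2}+\frac1{X_1Y_2}+\frac1{X_2Y_1}\right).
\]
The operator $N$ annihilates the first two fractions, since over a common denominator their images have numerators $(X_1-X_2)+X_2-X_1$ and $(Y_1+Y_2)-Y_1-Y_2$. It annihilates the sum of the last two, which equals $\frac1{X_1Y_2}\big|(1-U^2)$. Thus $(\fF_1\fF_2)\act N=\widetilde\fP\act N$, and Theorem \ref{thm:main} applies.
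\end{proof}

For completeness we deduce the existence of the Kronecker realization. Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, let $\theta(u)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)u}$, and consider the \emph{Kronecker function}
\[
\fK_q\bi XY=-\frac12\,\frac{\theta'(0)\,\theta(X+Y)}{\theta(X)\,\theta(Y)}\,.
\]
We use the following classical facts, \cite[\S3]{Z}. The function $\fK_q$ is odd. For generic $Y$, its poles in $X$ are simple and lie at the points of $2\pi i(\Z+\Z\tau)$. It is invariant under $X\mapsto X+2\pi i$ and is multiplied by $e^{-Y}$ under $X\mapsto X+2\pi i\tau$. Its Laurent expansion is $-\frac12(\frac1X+\frac1Y)+\fB_1\bi XY$ with
\begin{equation}\label{eq:kronecker}
\fB_1\bi XY=\sum_{\substack{m,n\geq0\\ m+n\text{ odd}}}|m-n|!\,\Big(q\frac d{dq}\Big)^{\min(m,n)}G_{|m-n|+1}\;\frac{X^m}{m!}\frac{Y^n}{n!}\,,
\end{equation}
where $G_k=-\frac{B_k}{2\cdot k!}+\frac1{(k-1)!}\sum_{a,b\geq1}a^{k-1}q^{ab}$ is the Eisenstein series of even weight $k$ and $B_k$ is the Bernoulli number.

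\begin{proposition}[\cite{BKM}]\label{prop:kronecker}
Take $\fB_1$ as in \eqref{eq:kronecker}, $\fP=b_1b_2$, and $\fB_2$ as in \eqref{eq:B2}. For each $k\geq1$, these series define a realization of $\de_k$ whose values are quasimodular forms of weight $k$ with rational coefficients.
\end{proposition}

\begin{proof}
The Fay identity for $\fK_q$ is classical (\cite[Proposition 5]{Z}, see also \cite[\S2]{M}), and we recall the usual argument by residues. Fix generic $X_2,Y_1,Y_2$, and view the left-hand side of \eqref{eq:fay} as a function of $X_1$. It has period $2\pi i$ and is multiplied by $e^{-Y_1}$ under $X_1\mapsto X_1+2\pi i\tau$. Its residues at $X_1=0$ and $X_1=X_2$ vanish because $\fK_q$ is odd. It is therefore an entire function $\sum_n c_ne^{nX_1}$ with $c_nq^n=c_ne^{-Y_1}$, which forces all $c_n$ to be zero.

Corollary \ref{cor:fay} now applies with $A=\Q[[q]]$. The coefficients of degree $n$ in $\fB_1$ are quasimodular of weight $n+1$. Hence those of degree $k-2$ in $\fP$, $\fR^\ast_{\fB_1}$, $\fR^\shuffle_{\fB_1}$ and $\fB_2$ are quasimodular of weight $k$.
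\end{proof}

Since \eqref{eq:B2} is the series used in \cite{BKM}, this is the same map as the Kronecker realization studied there.

\begin{example}
By \eqref{eq:obstruction}, the Fay identity is equivalent to the identity $2\,\fP\act N=(r-s)\act N$, which involves no poles. For the Kronecker function, set $Y_1=Y_2=0$ and keep the terms of degree two. With $G_2'=q\frac d{dq}G_2$, the series $\fP$, $r$ and $s$ become
\[
G_2^2\,X_1X_2\,,\qquad G_4\,(X_1^2+X_1X_2+X_2^2)\,,\qquad \tfrac12G_2'\,X_1^2\,.
\]
The operator $N$ sends $X_1X_2$ to $X_1^2-X_1X_2+X_2^2$, and it sends each of $X_1^2$ and $X_2^2$ to twice this form. We obtain $2G_2^2=5G_4-G_2'$, the first of Ramanujan's differential equations.
\end{example}

\end{document}
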